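\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\mnwt}{\ensuremath{\mathrm{MNW}^{\mathrm{tie}}}}

\title{Fair Division with Binary Valuations:\\When Nothing Can Be Thrown Away}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under binary additive valuations, maximum Nash welfare (MNW) is envy-free up to one good, Pareto optimal, and group strategyproof, provided that it discards the goods nobody likes. Halpern, Procaccia, Psomas, and Shah asked whether some rule has these properties while allocating every good. We show that the answer is yes for two agents and no for every larger number, even without Pareto optimality and with any constant bound on envy.

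We then give two ways around the impossibility. For three agents, we construct a rule that allocates every good and is envy-free up to one good, Pareto optimal, and strategyproof. For any number of agents, a lottery allocates every good and is ex ante group strategyproof. We also answer the second question of Halpern et al.: fractional MNW is a mixture of deterministic group strategyproof rules on all instances if and only if there are at most three agents.
\end{abstract}

\section{Introduction}

A rule for dividing indivisible goods should be fair, efficient, and safe from manipulation. With general additive valuations this is too much to ask. If all goods must be allocated, strategyproofness already conflicts with envy-freeness up to one good (EF1) for two agents~\cite{ABCM}.

The picture improves when each agent merely reports which goods she likes. For these \emph{binary} valuations, Halpern, Procaccia, Psomas, and Shah~\cite{HPPS} proved that \mnwt, the maximum Nash welfare rule with lexicographic tie-breaking, is EF1, Pareto optimal (PO), and group strategyproof (GSP).

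Their rule throws away every good that nobody likes, and it has a reason to. If such goods were handed out, an agent could hide her interest in a good that only she wants, receive it anyway, and use her apparent poverty to claim more of the contested goods. But disposal is not always available: every part of an estate needs an owner, and every shift needs a worker. This leads to the question with which Halpern et al.\ close their paper: \emph{can a rule be EF1, PO, and GSP while allocating all the goods?}

\subsection{Our Contribution}

Call a rule \emph{full} if it always allocates every good. Theorem~\ref{thm:gsp} answers the question for every number $n$ of agents: a full, EF1, PO, and GSP rule exists for all numbers of goods if and only if $n\le2$. The positive half also settles the two-agent question in the appendix of~\cite{HPPS}, which was open for seven or more goods. The negative half does not use efficiency, and it holds even if we only ask that agents with identical reports get utilities within a constant of each other.

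Theorem~\ref{thm:three} shows that for three agents the obstacle lies entirely with coalitions: there is a full, EF1, PO, and strategyproof rule that runs in polynomial time. We do not know whether such a rule exists for $n\ge4$.

Turning to randomized rules, Theorem~\ref{thm:rand} removes disposal from the randomized result of~\cite{HPPS}, for every $n$ and with all of its guarantees intact. Theorem~\ref{thm:expost} resolves the other open question of that paper: fractional MNW can be made ex post GSP exactly when $n\le3$.

\subsection{Related Work}

Babaioff, Ezra, and Feige~\cite{BEF} independently introduced \mnwt{} for the larger class of matroid-rank valuations. They also showed that randomizing its priority order gives ex ante envy-freeness, and noted that it was unknown whether the lottery of~\cite{HPPS} is universally truthful. Group strategyproofness was later extended to matroid-rank valuations~\cite{BV} and to weighted agents~\cite{ST}. Brandl, Suksompong, and Teh~\cite{BST} characterized MNW axiomatically. All of these rules discard goods.

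The known impossibilities for full rules with binary valuations demand more than EF1. Even for two agents, a full strategyproof rule cannot always maximize Nash welfare~\cite{HPPS}, or be both welfare-maximizing and envy-free up to any good~\cite{BEF}.

The closest work is that of Bei, Huzhang, and Suksompong~\cite{BHS} on cake cutting without disposal. They give a truthful, envy-free, and PO mechanism for two agents with piecewise uniform valuations. Our two-agent rule is a discretization of theirs, and our three-agent rule uses their idea of cutting the line between a pair of agents. For more than two agents, they treat only the case in which each agent likes a prefix of the cake.

Our impossibility proof borrows three standard tools: Ramsey's theorem to make a rule depend only on order, as in Yao~\cite{Yao}; a moving-knife sweep~\cite{DS}; and Sperner's lemma on a simplex of cut points~\cite{Su}.

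\section{Preliminaries}

The agents are $[n]=\{1,\dots,n\}$ and the goods are $[m]$, arranged from left to right. Intervals such as $(x,m]$ are sets of integers. Agent $i$ \emph{likes} the goods in $V_i$, and her value for a bundle $A$ is $v_i(A)=|V_i\cap A|$. We write $V_S=\bigcup_{i\in S}V_i$. A deterministic \emph{rule} maps each profile $(V_1,\dots,V_n)$ to disjoint bundles $(A_1,\dots,A_n)$, and $v_i(A_i)$ is the \emph{utility} of agent $i$.

For binary valuations, an allocation is EF1 if and only if $v_i(A_j)\le v_i(A_i)+1$ for all $i,j$. It is PO if and only if every good that somebody likes goes to an agent who likes it.

\begin{definition}[Strategyproofness]
A rule is \emph{group strategyproof} (GSP) if no nonempty coalition can misreport so that each of its members gets strictly higher true utility. It is \emph{strategyproof} (SP) if no single agent can do so.
\end{definition}

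\begin{definition}[Even rules]
For an integer $\kappa\ge1$, a rule is \emph{$\kappa$-even} if the utilities of any two agents with the same report differ by at most $\kappa$.
\end{definition}

Every EF1 rule is $1$-even, and envy-freeness up to $\kappa$ goods implies $\kappa$-evenness.

\section{Deterministic Setting}

\subsection{Group Strategyproofness}

\begin{theorem}\label{thm:gsp}
Under binary additive valuations, the following hold.
\begin{enumerate}
\item[(a)] For $n=2$ and every $m$, some polynomial-time rule is full, EF1, PO, and GSP.
\item[(b)] For every $n\ge3$ and $\kappa\ge1$, and all sufficiently large $m$, no rule is full, $\kappa$-even, and GSP.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (a)]
Let $\ell(x)=|V_1\cap[1,x]|$ and $r(x)=|V_2\cap(x,m]|$, and take the least $x\ge0$ with $\ell(x)\ge r(x)$. Since $\ell-r$ grows by at most $2$ per step, $\ell(x)-r(x)\in\{0,1\}$. Agent 1 receives $V_1\cap[1,x]$ and $(x,m]\setminus V_2$, and agent 2 receives the rest. This allocation is full and PO. It is EF1 because
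\[
v_1(A_2)\le r(x)\le\ell(x)\le v_1(A_1),\qquad v_2(A_1)\le\ell(x)\le r(x)+1\le v_2(A_2)+1.
\]

Suppose a misreport moves the cut to $x'$. If agent 1 profits, then $x'>x$ and $(x,x']$ contains a good of $V_1\cap V_2$. But then she receives at most $r(x')+1\le r(x)\le\ell(x)$ goods of $[1,x']$, and the goods she receives in $(x',m]$ were already hers. If agent 2 profits, then $x'<x$ and $(x',x]$ contains a good of $V_1\cap V_2$. But then she receives at most $\ell(x')\le\ell(x)-1\le r(x)$ goods of $(x',m]$, and the goods she receives in $[1,x']$ were already hers. So neither profits alone, and by PO they cannot both profit together.
\end{proof}

For part (b), suppose that a rule is full, $\kappa$-even, and GSP. We reduce it to a pair of colorings, derive one inequality from GSP, and violate that inequality by working at two scales. Put
\[
z=4n^3\kappa,\qquad \nu=10\bigl((n+1)z+\kappa+1\bigr),\qquad N=n\nu,\qquad L_1=N+z,\qquad L_2=N+(n-1)t.
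\]
Here $t\ge z$ is so large that it differs from every integer multiple of $L_2/n$ by more than $n(4N+\kappa)$. Such a $t$ exists because $nt/L_2$ tends to $n/(n-1)$, which is not an integer for $n\ge3$.

The \emph{unanimous profile} $V$ is the one in which everybody reports $V$. In it, each agent receives $|V|/n$ goods of $V$, up to an error of $\kappa$.

\begin{lemma}\label{lem:ramsey}
If $m$ is large enough, there are a set $H$ of $L_2$ goods, a map $o:\{0,\dots,N\}\to[n]$, and maps $a_L:[L]\to[n]$ for $L\in\{L_1,L_2\}$, with the following properties.
\begin{itemize}
\item If $V\subset H$ has size $N$ and $g\in H\setminus V$ has $q$ goods of $V$ to its left, then $g$ goes to agent $o(q)$ at the unanimous profile $V$.
\item If $W\subseteq H$ has size $L$, then its $p$-th good goes to agent $a_L(p)$ at the unanimous profile $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Ramsey's theorem says that if the $k$-subsets of a large enough set are colored with a fixed number of colors, then some subset of any prescribed size has all its $k$-subsets colored alike. Color each set $T=\{g_0<\dots<g_N\}$ by the list whose $q$-th entry is the recipient of $g_q$ at the unanimous profile $T\setminus\{g_q\}$. Color each $L$-set $W$ by the list of recipients of its goods at the unanimous profile $W$. Apply the theorem to the three colorings in turn.
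\end{proof}

We call $0,\dots,N$ the \emph{gaps}, $o(q)$ the \emph{owner} of gap $q$, and $a_L(p)$ the \emph{color} of position $p$. Each color occupies $L/n$ positions, up to an error of $\kappa$.

A \emph{walk} of length $L$ is a sequence of $N$ \emph{old} steps and $L-N$ \emph{new} steps. It encodes a pair $V\subset W\subseteq H$, with the old steps marking the goods of $V$. The $p$-th step has color $a_L(p)$. A new step preceded by $q$ old steps lies in gap $q$ and is owned by $o(q)$. So a walk is specified by the gaps $q_1\le q_2\le\cdots$ of its new steps, and the $k$-th new step has position $q_k+k$. Let $s_i$ be the number of new steps owned by $i$, and $h_j$ the number of old steps of color $j$.

\begin{lemma}\label{lem:coal}
For every walk and every partition of the agents into nonempty sets $C$ and $D$,
\[
|C|\Bigl(\nu+\min_{i\in C}s_i\Bigr)+|D|\min_{j\in D}h_j\le L+2n\kappa.
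\]
\end{lemma}
\begin{proof}
Let the agents in $C$ like $W$ and those in $D$ like $V$. If everybody in $C$ reports $V$, then each $i\in C$ gets true utility at least $\nu-\kappa+s_i$. By GSP, some member of $C$ gets at least this much under truthful reports. By evenness, every member of $C$ then gets at least $\nu+\min_Cs_i-2\kappa$.

If everybody in $D$ reports $W$, then each $j\in D$ gets true utility $h_j$. In the same way, every member of $D$ gets at least $\min_Dh_j-\kappa$ under truthful reports. The utilities sum to at most $|W|=L$.
\end{proof}

\begin{lemma}\label{lem:gaps}
Every agent owns at least $0.9\nu+1$ gaps.
\end{lemma}
\begin{proof}
Suppose agent $j$ owns fewer, and take $L=L_1$. We first build, for each color $i\ne j$, a walk whose new steps all have color $i$ and avoid the gaps of $j$.

A \emph{search} for color $i$ from gap $s$ starts with $q=s$ and $k=0$, and repeatedly inspects position $q+k+1$. If that position has color $i$ and $o(q)\ne j$, it records $q_{k+1}=q$ and increments $k$. Otherwise it increments $q$. It succeeds when $k=z$, and fails if $q$ exceeds $N$ first.

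Run the searches for all colors other than $j$ from gap $0$, and let $i_1$ be a color whose search succeeds at the earliest gap. Restart the remaining searches from that gap to choose $i_2$, and so on.

Suppose that at some stage all searches fail, and let $i$ be a remaining color. Cut off each earlier search for $i$ when it enters the starting gap of the next stage. Together, the searches for $i$ inspect all of $[1,N]$ and leave each gap at most once. An inspected position of color $i$ is either recorded, which happens at most $nz$ times in all, or makes a search leave a gap of $j$. As $[1,N]$ contains at least $\nu-\kappa-z$ positions of color $i$, agent $j$ owns at least $\nu-\kappa-(n+1)z=0.9\nu+1$ gaps, a contradiction. So we obtain walks for $i_1,\dots,i_{n-1}$, and no gap used by one of them exceeds a gap used by a later one.

Given integers $0=c_0\le c_1\le\dots\le c_{n-1}=z$, put the $k$-th new step where the walk for $i_r$ puts it, for $c_{r-1}<k\le c_r$. This defines a walk with $s_j=0$. Its new steps have colors in $C=\{i_r:c_r>c_{r-1}\}$, so $h_l\ge L/n-\kappa$ for all $l\notin C$. By Lemma~\ref{lem:coal}, some $r$ satisfies
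\[
c_r>c_{r-1}\qquad\text{and}\qquad s_{i_r}\le z/n+3n\kappa.
\]
Label $(c_1,\dots,c_{n-2})$ with such an $r$.

These points are the vertices of the standard triangulation of the simplex $0\le c_1\le\dots\le c_{n-2}\le z$, in which the vertices of a cell differ by at most $1$ in each coordinate. Label $r$ never occurs on the facet $c_r=c_{r-1}$, so by Sperner's lemma some cell carries all $n-1$ labels. The walks at two vertices of this cell differ in the gaps of at most $n-2$ new steps. At any one vertex we therefore have $s_i\le z/n+4n\kappa$ for all $i\ne j$. Summing gives $z\le(n-1)(z/n+4n\kappa)$, which contradicts $z=4n^3\kappa$.
\end{proof}

\begin{proof}[Proof of part (b)]
Take $L=L_2$. If every agent other than $j$ owns exactly $t$ new steps of a walk, then Lemma~\ref{lem:coal} with $D=\{j\}$ gives
\begin{equation}\label{eq:hits}
h_j\le\nu+2n\kappa<1.1\nu.
\end{equation}

The \emph{greedy walk} for $j$ is one such walk. Give each agent $i\ne j$ a budget of $t$ new steps, and visit the gaps in order, leaving each gap other than $N$ by an old step. In a gap of $j$, take no new step. In the last gap of an agent $i\ne j$, spend her remaining budget; call this her \emph{burst}. In any other gap of $i$, take new steps as long as her budget lasts and the next position does not have color $j$.

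Call a gap a \emph{hit} if the old step leaving it has color $j$, so $h_j$ is the number of hits. A gap of $i\ne j$ is a hit whenever $i$ still has budget on leaving it. By Lemma~\ref{lem:gaps}, an agent with a nonempty burst accounts for at least $0.9\nu$ hits. By~\eqref{eq:hits}, there is at most one such agent. New steps have color $j$ only during bursts. Hence, for every $j$, all but at most $N$ positions of color $j$ lie in a block of $t$ consecutive positions.

Some color $j$ has at least $4N$ positions in each of $[1,t]$ and $(t,L]$, for otherwise $t$ would be within $n(4N+\kappa)$ of an integer multiple of $L/n$. Its block meets $[1,t]$ and so lies in $[1,2t]$. Consequently,
\begin{equation}\label{eq:two}
\text{each of $[1,t]$ and $(t+N,2t]$ contains more than $N$ positions of color $j$.}
\end{equation}
Among the last gaps of the agents other than $j$, let $q'<q''$ be the two smallest, owned by $i'$ and $i''$. Let $M$ be the number of gaps before $q'$ that $j$ does not own.

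Suppose $M\ge1.1\nu$. Until the greedy walk enters $q'$, only old steps have color $j$. By~\eqref{eq:two}, it enters $q'$ after fewer than $t$ steps, so no budget has run out. All $M$ gaps are hits, contradicting~\eqref{eq:hits}.

Suppose $M<1.1\nu$. Modify the greedy walk by allowing new steps before $q'$ only in the gaps of $i'$. As before, all gaps of $i'$ before $q'$ are hits, and there are at least $0.9\nu$ of them. Her burst ends at position $t+q'\le t+N$, and nobody else has spent anything yet. From there until the walk enters $q''$, only old steps have color $j$. By~\eqref{eq:two}, it enters $q''$ before position $2t$, so $i''$ has not run out of budget. Agent $i''$ owns fewer than $0.2\nu$ gaps before $q'$, hence more than $0.7\nu$ gaps strictly between $q'$ and $q''$, and all of these are hits. Thus $h_j>1.6\nu$, again contradicting~\eqref{eq:hits}.
\end{proof}

\subsection{Strategyproofness for Three Agents}

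Our three-agent rule makes one cut for each pair of agents.

\begin{definition}[States]
A \emph{state} is a triple $(y,p,q)$ of integers in $[0,m]$ with $\min(y,q)\le p\le\max(y,q)$. At good $g$, agent 1 \emph{precedes} agent 2 iff $g\le y$, agent 1 precedes agent 3 iff $g\le p$, and agent 2 precedes agent 3 iff $g\le q$. Each good goes to the first agent who likes it, or to the last agent if nobody does.
\end{definition}

Precedence is a linear order at every good. From left to right, the orders are $123,213,231,321$ if $y\le q$, and $123,132,312,321$ if $q\le y$. The allocation is full and PO. Let $B_i$ be the set of goods that $i$ receives and likes, and put
\begin{gather*}
\ell_i(x)=|B_i\cap[1,x]|,\qquad r_i(x)=|B_i\cap(x,m]|,\\
\alpha=\ell_1(y)-r_2(y),\qquad\beta=r_3(q)-\ell_2(q),\qquad\gamma=\ell_1(p)-r_3(p).
\end{gather*}

We use a tie-breaking parameter $\theta\in\{0,1\}$. To \emph{mirror} an instance, reverse the goods, exchange agents 1 and 3, and replace $\theta$ by $1-\theta$. This sends $(y,p,q)$ to $(m-q,m-p,m-y)$, exchanges $\alpha$ and $\beta$, and negates $\gamma$.

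\begin{definition}[Stable states]
A state is \emph{feasible} if $\alpha\ge-1$, $\beta\ge-1$, and $\gamma\in\{\theta-1,\theta\}$. It is \emph{stable} if, in addition, both it and its mirror image satisfy the following.
\begin{enumerate}
\item[(L1)] If $p<q$, then $\alpha\le\beta+\theta$.
\item[(L2)] If $\alpha\ge1$, then $p=\max(y,q)$ and $\beta\le0$, and moreover:
\begin{enumerate}
\item[(a)] if $\gamma=\theta$, then $p\in V_3$ and $\ell_2(q)>r_3(p)$;
\item[(b)] if $\beta=0$ and $q<m$, then $q+1\in B_3$.
\end{enumerate}
\end{enumerate}
\end{definition}

We write (R1) and (R2) for the mirrored conditions. Thus (R1) says that $y<p$ implies $\beta\le\alpha+1-\theta$. By (R2), $\beta\ge1$ implies $p=\min(y,q)$ and $\alpha\le0$. Informally, every pair is balanced at its cut, except that agent 2 may lag behind one opponent when she keeps up with the other.

Our rule takes $\theta=1$ and returns the allocation of the lexicographically first stable state.

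\begin{theorem}\label{thm:three}
For three agents with binary additive valuations, this rule is well defined, full, EF1, PO, SP, and polynomial-time computable.
\end{theorem}

We first show that stable states exist, and then that they cannot be manipulated.

\begin{lemma}\label{lem:exist}
For $\theta=1$, every profile has a stable state.
\end{lemma}
\begin{proof}
A feasible state exists: take $y=m$, $q=0$, and let $p$ be the cut of Theorem~\ref{thm:gsp}(a) for agents 1 and 3. Call a feasible state \emph{best} if it maximizes $|B_2|$. We prove the following for both values of $\theta$.

\medskip\noindent\emph{Claim. Let $\mathcal S$ be the set of all best states, or the set of best states with $\beta\le0$. If $\mathcal S$ is nonempty, then it contains a state satisfying (L1) and (L2).}\medskip

The claim implies the lemma. Take a best state satisfying (L1) and (L2). If it has $\alpha\ge1$, then $\beta\le0$, so (R1) and (R2) hold too. Otherwise the mirrored claim gives a state with $\alpha\le0$ satisfying (R1) and (R2). It satisfies (L1) and (L2) because $\theta=1$.

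To prove the claim, take a state in $\mathcal S$ with the least $y$. An \emph{improvement} is a feasible state with larger $|B_2|$, or a state in $\mathcal S$ with smaller $y$; there are none. We move $p$ and $q$ one unit at a time. The moves that we keep preserve $B_1,B_2,B_3$, and hence $\alpha$, and they stay in $\mathcal S$.

There is nothing to prove unless $\alpha\ge1$, or else $\alpha=0$, $\beta=-1$, $\theta=0$, and $p<q$. In both cases $y\ge1$; in the second, $y=0$ would force $B_2=\emptyset$ and so $\beta\ge0$. If $y>p$, then $\alpha\ge1$. Lowering $y$ then costs $\alpha$ at most $2$ and preserves $\beta$ and $\gamma$, which is an improvement. So $y\le p$.

\emph{Step 1: $q<p$.} Here $y=p$ and $\alpha\ge1$. While $q<p$, raise $q$ if $\beta\ge1$, or if $\beta=0$ and $q+1\notin B_3$. This preserves feasibility, and it cannot pass a good from 3 to 2, as that would be an improvement. If we reach $q=p$, go to Step 2.

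Otherwise we stop with $\beta\le0$ and (b). We also have $\ell_2(q)>r_3(p)$, since either $\beta=-1$ or $q+1\in B_3\cap(q,p]$. If $\gamma=\theta$ and $p\notin V_3$, then lowering $y$ and $p$ together would be an improvement. So (L2) holds, and (L1) is vacuous.

\emph{Step 2: $y\le p\le q$.} Agents 1 and 2 both like good $y$, or else lowering $y$ would be an improvement. So lowering $y$, which we call move $Y$, gives that good to agent 2 and changes $(\alpha,\beta,\gamma)$ by $(-2,-1,-1)$. In particular,
\begin{equation}\label{eq:Y}
\text{we cannot have $\alpha\ge1$, $\beta\ge0$, and $\gamma=\theta$ together.}
\end{equation}
While $p<q$ and (L1) or (L2) fails, proceed as follows.

If raising $p$ keeps $\gamma\le\theta$, raise it. Otherwise $p+1\notin V_2$, and either raising $p$ adds $2$ to $\gamma$, or it adds $1$ and $\gamma=\theta$. In this situation $\beta=-1$. Indeed, $\beta\ge0$ would give $\alpha\ge1$ and, by~\eqref{eq:Y}, $\gamma=\theta-1$; raising $p$ and applying $Y$ would then be an improvement.

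Moreover, $q\notin V_2\cap V_3$. If it were, then $q>p+1$, and we could raise $p$, lower $q$, and apply $Y$. This preserves $|B_2|$, lowers $\alpha$ by $1$, makes $\beta=0$, and leaves $\gamma\in\{\theta-1,\theta\}$, so it would be an improvement. We may therefore lower $q$, which leaves $\beta\in\{-1,0\}$.

Each round shrinks $q-p$. We either finish, or reach $p=q$ with $\alpha\ge1$.

\emph{Step 3: $y\le p=q$ and $\alpha\ge1$.} Suppose $\gamma=\theta$. Then $\beta=-1$ by~\eqref{eq:Y}, so we are done if $p\in V_3$. Let $p\notin V_3$. Then $y<p$, since otherwise lowering all three cuts would be an improvement. Lower $p$ and $q$ together. The good we pass is not in $B_2$, by~\eqref{eq:Y}. If it is in $B_1$, then $\gamma=\theta-1$ and $\beta=-1$, and we are done. Otherwise nothing changes and we repeat.

Suppose $\gamma=\theta-1$. We are done if $\beta=-1$, or if $\beta=0$ and either $q=m$ or $q+1\in V_3$. Otherwise $q<m$; raise $p$ and $q$ together, passing a good $g$. If $g\in V_3$, then $\beta$ was at least $1$. We obtain an improvement at once if $g\in V_2$, and after applying $Y$ if $g\notin V_2$. So $g\notin V_3$, and $g\notin B_1$ by~\eqref{eq:Y}. Thus $\gamma$ is unchanged, $\beta$ drops by at most $1$, and we repeat.
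\end{proof}

\begin{lemma}\label{lem:sp}
Fix $\theta\in\{0,1\}$. Take any stable state for the true profile, and any stable state for a profile in which one agent misreports. That agent's true utility is no higher in the second state.
\end{lemma}
\begin{proof}
Suppose it is higher. Bars refer to the second state, with $\bar B_i$ defined by the reports. A \emph{gain} is a good that the manipulator truly likes and receives only in the second state. By mirroring, we may assume that she is agent 1 or agent 2. Feasibility gives
\begin{equation}\label{eq:gamma}
\bar\ell_1(\bar p)>\ell_1(p)\ \Longrightarrow\ \bar r_3(\bar p)\ge r_3(p).
\end{equation}

\paragraph{Agent 1.} A \emph{fake} is a good of $(B_2\cup B_3)\setminus V_1$ that agent 1 receives in the second state. Let $F$ be the set of fakes and $g$ the rightmost gain. Agent 1 is never last on $[1,\max(\bar y,\bar p)]$, so everything she receives there lies in $\bar B_1$. Hence
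\begin{equation}\label{eq:gain}
\bar\ell_1(x)\ge\ell_1(x)+1+|F\cap[1,x]|\qquad\text{whenever } g\le x\le\max(\bar y,\bar p).
\end{equation}
Call $j\in\{2,3\}$ \emph{unharmed} if $|\bar B_j|\ge|B_j\setminus F|$. The gains outnumber the goods that agent 1 gives up, so agents 2 and 3 are not both unharmed.

If $p\le q$, then agent 3 is last on $[1,p]$, so she keeps all of $B_3\cap[1,p]$ except fakes. By~\eqref{eq:gamma} and~\eqref{eq:gain},
\begin{equation}\label{eq:three}
\text{if $p\le q$ and $\max(p,g)\le\bar p$, then $\bar r_3(\bar p)\ge r_3(p)$ and agent 3 is unharmed.}
\end{equation}

\emph{Case 1: $g\in B_3$.} Then $p<g\le\bar p$, and $\bar r_3(\bar p)\ge r_3(p)$ by~\eqref{eq:gamma} and~\eqref{eq:gain}. The right side counts $g$, so some $h>\bar p$ lies in $\bar B_3\setminus B_3$. Necessarily $h\in B_2$ and $\bar q<h\le q$. Thus $y\le p<q$, and agent 3 is unharmed.

If $\bar\beta\le0$, then
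\[
\bar\ell_2(\bar q)\ge\bar r_3(\bar q)\ge r_3(q)+1\ge\ell_2(q),
\]
since agent 3 keeps her goods beyond $q$ and adds $h$. The goods of $B_2\cap(q,m]$ are neither gains nor liked by agent 3, so agent 2 keeps all but the fakes.

If $\bar\beta\ge1$, then (R2) gives $\bar p=\min(\bar y,\bar q)$ and
\[
\bar r_2(\bar y)\ge\bar\ell_1(\bar y)\ge\ell_1(y)+1\ge r_2(y).
\]
The goods of $B_2\cap[1,y]$ are not in $V_1$, and $y<\bar q$, so agent 2 keeps all but the fakes. Either way she is unharmed too, a contradiction.

\emph{Case 2: $g\in B_2$ and $\bar\alpha\le0$.} Now $y<g\le\bar y$. Put $f=|F\cap[1,\bar y]|$. By~\eqref{eq:gain},
\[
\bar r_2(\bar y)\ge\bar\ell_1(\bar y)\ge\ell_1(y)+1+f\ge r_2(y)+f.
\]
Write $\bar r_2(\bar y)=r_2(y)+f+e$ with $e\ge0$. As $r_2(y)$ counts $g$, some $h>\bar y$ lies in $\bar B_2\setminus B_2$. Necessarily $h\in B_3$ and $q<h\le\bar q$, so $\bar y\le\bar p\le\bar q$. Agent 2 keeps all of $B_2\cap[1,y]$ except fakes, so $|\bar B_2|\ge|B_2|+e$ and she is unharmed.

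By~\eqref{eq:three}, we must then have $p>\min(y,q)$, so $\beta\le0$ by (R2). Beyond $\bar q$, both states use the order $321$. Therefore
\[
\bar\ell_2(\bar q)\ge\ell_2(\bar q)+e\ge\ell_2(q)+e,\qquad\bar r_3(\bar q)=r_3(\bar q)\le r_3(q)-1.
\]
This gives $-1\le\bar\beta\le\beta-1-e$, so $\beta=0$, $\bar\beta=-1$, $e=0$, and $\ell_2(\bar q)=\ell_2(q)$. The last equality forces $g\le q$, and hence $y<p\le q$. Now (R1) gives $\alpha\ge\theta-1$, while $e=0$ gives $\bar\alpha\ge\alpha+1\ge\theta$. By (L1), $\bar p=\bar q$. But then $\bar\ell_1(\bar p)>\ell_1(p)$ and $\bar r_3(\bar p)<r_3(p)$, contradicting~\eqref{eq:gamma}.

\emph{Case 3: $g\in B_2$ and $\bar\alpha\ge1$.} By (L2), $\bar p=\max(\bar y,\bar q)\ge g$ and $\bar\beta\le0$. Suppose $\bar p>\max(p,q)$. Then $\bar r_3(\bar p)\le r_3(\bar p)\le r_3(p)$ and $\bar\ell_1(\bar p)>\ell_1(p)$, so $\bar\gamma=\theta$. By (L2a), $\bar p\in V_3$, and hence $\bar p\in B_3$. This gives $\bar r_3(\bar p)<r_3(p)$, contradicting~\eqref{eq:gamma}.

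So $y<\bar p\le\max(p,q)$, which implies $y\le p\le q$ and $\bar p\le q$. We have $\bar r_3(\bar p)\ge r_3(p)$, and agent 3 is unharmed. This follows from~\eqref{eq:three} if $\bar p\ge p$, and otherwise from the fact that she is first beyond $\bar p$ in the second state.

Agent 2 keeps $B_2\cap(q,m]$ and is not unharmed, so $\bar\ell_2(\bar q)<\ell_2(q)$. Thus equality holds throughout
\[
\bar\ell_2(\bar q)\ge\bar r_3(\bar q)\ge\bar r_3(\bar p)\ge r_3(p)\ge r_3(q)\ge\ell_2(q)-1.
\]
By (L2a), $\bar\gamma=\theta-1$. If $\bar p\ge p$, then~\eqref{eq:gain} gives $\bar\gamma>\gamma$, which is impossible. If $\bar p<p$, then $\bar q<q$, and (L2b) gives $\bar q+1\in\bar B_3$. Hence $\bar r_3(\bar q)>r_3(q)$, a contradiction.

\paragraph{Agent 2.} Gains from $B_1$ lie in $(\bar y,y]$, and gains from $B_3$ lie in $(q,\bar q]$. Everything agent 2 receives in $(\bar y,m]$ or $[1,\bar q]$ lies in $\bar B_2$.

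After mirroring if necessary, there is a gain $g\in B_1$ and $\bar r_2(\bar y)>r_2(y)$. To see this when $q\le y$, note that either the gains from $B_1$ outnumber her losses in $(y,m]$, or the gains from $B_3$ outnumber her losses in $[1,q]$. When $y<q$, we may assume there is a gain from $B_1$, and then all gains lie beyond $\bar y$. Feasibility now gives $\bar\ell_1(\bar y)\ge r_2(y)$.

Suppose $\alpha\le0$. Then $\bar\ell_1(\bar y)\ge\ell_1(y)$, and the right side counts $g$, so some $h\le\bar y$ lies in $\bar B_1\setminus B_1$. Necessarily $h\in B_3$ and $p<h\le\bar p$, so $q\le p<y$. Agent 1 is first on $[1,h]$ in the second state, and agent 3 is first beyond $p$ in the first state. Hence $\bar\ell_1(\bar p)>\ell_1(p)$ and $\bar r_3(\bar p)<r_3(p)$, contradicting~\eqref{eq:gamma}.

So $\alpha\ge1$, and therefore $p=\max(y,q)$ and $\beta\le0$. We claim that
\begin{equation}\label{eq:less}
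\text{if $\bar q<p$ or $\bar q=q=p$, then $\bar\ell_1(\bar p)<\ell_1(p)$ and $\bar r_3(\bar p)\ge r_3(p)$.}
\end{equation}
The second inequality holds because $\bar p\le p$ and agent 3 is first beyond $p$ in both states. If $\bar p\le y$, the first holds because $B_1\supseteq V_1\cap[1,y]$ and agent 1 loses $g$. Otherwise $y<\bar p\le\bar q\le q=p$, and all gains lie in $[1,\bar q]$. In the first state, agents 1 and 2 hold every good of $V_1\cup V_2$ in this interval. Agent 2 now holds more of them, so agent 1 holds fewer. This proves~\eqref{eq:less}.

If $\bar q<p$, then~\eqref{eq:less} forces $\gamma=\theta$ and $\bar r_3(\bar p)=r_3(p)$. But $p\in V_3$ by (L2a), and agent 3 receives this good in the second state, a contradiction.

If $\bar q\ge p$, then all gains lie in $[1,\bar q]$, so
\[
r_3(q)\le\ell_2(q)\le\bar\ell_2(\bar q)-1\le\bar r_3(\bar q)\le r_3(\bar q)\le r_3(p)\le r_3(q).
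\]
Equality holds throughout. By (L2a), $\gamma=\theta-1$, and by (L2b), $\bar q=q=p$. Now~\eqref{eq:less} gives $\bar\gamma<\theta-1$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Lemmas~\ref{lem:exist} and~\ref{lem:sp} show that the rule is well defined and SP. There are $O(m^3)$ states to check, and each is full and PO.

For EF1, note that $j$ precedes $i$ at every good of $A_j\cap V_i$. Thus
\[
v_1(A_2)\le r_2(y)\le\ell_1(y)+1,\qquad v_1(A_3)\le r_3(p)\le\ell_1(p)+1,\qquad v_2(A_1)\le\ell_1(y).
\]
If $\alpha\le0$, then $\ell_1(y)\le r_2(y)$. If $\alpha\ge1$, then (L2) gives
\[
\ell_1(y)\le\ell_1(p)\le r_3(p)+1\le r_3(q)+1\le\ell_2(q)+1.
\]
These bounds hold for both values of $\theta$, so the other three ordered pairs follow by mirroring.
\end{proof}

\section{Randomized Setting}\label{sec:rand}

Can a lottery protect a full rule against coalitions? An \emph{ex ante} property refers to expected utilities, and \emph{ex post EF1} means that every allocation in the support is EF1.

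An MNW allocation maximizes the number of agents with positive utility, and then the product of those utilities. The rule \mnwt{} picks one whose utility vector is lexicographically greatest for a given order of the agents, and discards the goods nobody likes. A \emph{fractional MNW allocation} splits goods so as to maximize the product of the utilities of the agents with $V_i\ne\emptyset$; we take it to leave unallocated the goods nobody likes. We use the following results of~\cite{HPPS}.
\begin{enumerate}
\item[(F1)] For every order of the agents, \mnwt{} is GSP. Every MNW allocation is EF1 and PO.
\item[(F2)] All fractional MNW allocations have the same utility vector $u^*$, and they are envy-free and PO. One of them, and a lottery over MNW allocations that implements it, can be computed in polynomial time.
\item[(F3)] Every MNW allocation gives each agent $i$ utility $\lfloor u_i^*\rfloor$ or $\lceil u_i^*\rceil$ (see the proof of their Theorem~4).
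\end{enumerate}
In a fractional MNW allocation, every liked good is divided among agents who like it. Moreover,
\begin{equation}\label{eq:kkt}
\text{if $j$ likes a good of which $k$ holds a positive fraction, then $u_k^*\le u_j^*$,}
\end{equation}
since otherwise a small transfer would raise the product. Hence $\sum_{k\in S}u_k^*=|V_S|$ for every set of the form $S=\{k:u_k^*\le\lambda\}$.

Consider the rule that runs the lottery of (F2) and then gives all remaining goods to one agent chosen uniformly at random.

\begin{theorem}\label{thm:rand}
For every $n$, this rule is full, ex ante envy-free, ex ante PO, ex ante GSP, ex post EF1, and polynomial-time computable.
\end{theorem}
\begin{proof}
Under truthful reports the remaining goods are worthless, so only ex ante GSP needs proof. Suppose that every member of a coalition $C$ profits from a misreport. Let $\lambda=\min_{i\in C}u_i^*$ and $S=\{k:u_k^*\le\lambda\}$.

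Let $\zeta$ be the number of goods in $V_S$ that nobody claims to like after the misreport. In the fractional MNW allocation for the reported profile, let $\bar u_k$ be the reported utility of agent $k$, and let $\mu_k\le\bar u_k$ be the amount of $V_S$ that she holds.

A member of $C\cap S$ has true expected utility at most $\mu_k+\zeta/n$, so she has $\mu_k>\lambda-\zeta/n$. An agent in $S\setminus C$ has $\mu_k=\bar u_k$. Therefore the set $T=\{k\in S:\bar u_k>\lambda-\zeta/n\}$ contains $C\cap S\ne\emptyset$, and each $k\in T$ has $\mu_k>u_k^*-\zeta/n$. Summing gives
\[
\sum_{k\in T}\mu_k>\sum_{k\in T}u_k^*-\zeta.
\]

The agents in $R=S\setminus T$ report truthfully. So the $\zeta$ unclaimed goods lie outside $V_R$, and by~\eqref{eq:kkt} the agents in $T$ hold no part of $V_R$. Since $|V_R|\ge\sum_{k\in R}u_k^*$,
\[
\sum_{k\in T}\mu_k\le|V_S|-|V_R|-\zeta\le\sum_{k\in T}u_k^*-\zeta,
\]
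a contradiction.
\end{proof}

For $n\ge3$ and large $m$, Theorem~\ref{thm:gsp} shows that no full, ex post EF1 rule is a mixture of deterministic GSP rules. Halpern et al.\ asked whether fractional MNW is such a mixture when disposal is allowed. Say that a distribution over deterministic rules \emph{realizes} fractional MNW if its expected utility vector is $u^*$ at every profile.

\begin{theorem}\label{thm:expost}
For $n\le3$, running \mnwt{} with a uniformly random order realizes fractional MNW. For $n\ge4$ and $m\ge6$, no distribution over deterministic SP rules realizes it.
\end{theorem}
\begin{proof}
Let $n\le3$, and let $K$ be the set of agents for whom $u_i^*$ is not an integer. By (F3), we may assume $K\ne\emptyset$. The utilities of the agents sharing any one value of $u^*$ sum to an integer. So $K$ consists of two or three agents with a common value.

By (F3) and PO, every MNW allocation rounds up the same number $r$ of agents in $K$, and $r\in\{1,|K|-1\}$. By (F2), each agent in $K$ is rounded up in some MNW allocation and down in another. Hence every $r$-subset of $K$ is the rounded-up set of some MNW allocation. So \mnwt{} rounds up the first $r$ agents of $K$ in its order, and a random order yields $u^*$.

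Now let $n\ge4$. We use six goods $a_i,b_i$, with $i\in\{1,2,3\}$ read modulo $3$. Agent 4 likes all six. Further agents like nothing, and further goods are liked by nobody. For each $i$, define three profiles:
\[
\begin{array}{c|ccc}
&V_i&V_{i+1}&V_{i+2}\\\hline
P_i&\{a_i,a_{i+1}\}&\{a_{i+1},b_{i+1}\}&\{a_{i+2},b_{i+2}\}\\
P_i'&\{a_i,a_{i+1}\}&\{a_{i+1},b_i\}&\{a_{i+2},b_{i+2}\}\\
P_i''&\{a_i,b_i\}&\{a_{i+1},b_i\}&\{a_{i+2},b_{i+2}\}
\end{array}
\]
In each, agents $i$ and $i+1$ can split their three goods equally, agent $i+2$ can take $3/2$ of her two goods, and agent 4 can take the rest. Total utility is at most $6$, so $u^*$ gives each of the four agents $3/2$. This remains true if a report is enlarged within the six goods.

Suppose a distribution over SP rules realizes fractional MNW, and fix a rule in its support. In the three profiles above, the utilities of $i$ and $i+1$ always sum to at most $3$, and the expected sum is $3$. So the sum is exactly $3$ under our rule.

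Next, suppose two of the nine profiles differ only in one agent's report, which is $V$ in one and $V'$ in the other. Under every SP rule, her utility at $V\cup V'$ is at least her utility at $V$, and at least her utility at $V'$. All three expectations are $3/2$, so the three utilities are equal under our rule.

Along $P_i\to P_i'\to P_i''\to P_{i+1}$, the reports that change are those of agents $i+1$, $i$, and $i+1$, in turn. Let $t_i$ be the utility of agent $i$ at $P_i$. The two observations give $t_{i+1}=3-t_i$. Going around the cycle yields $t_1=3-t_1$, which no integer satisfies.
\end{proof}

\section{Discussion}

Disposal is essential to the deterministic theorem of Halpern et al.\ as soon as there are three agents, whatever rule one uses. It is not needed for two agents, for three agents who cannot collude, or for any number of agents if incentives are measured in expectation.

Our results leave one existence question unanswered: \emph{is there a full, EF1, PO, and SP rule for four or more agents?} Lemma~\ref{lem:coal} relies on coalitions, and the rule of Theorem~\ref{thm:three} relies on there being a single agent in the middle, so neither argument settles it. In addition, our use of Ramsey's theorem makes the number of goods in Theorem~\ref{thm:gsp}(b) enormous, and we do not know the least number for which the impossibility holds.

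\end{document}
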